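\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\fX{{\mathfrak X}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cK{{\mathcal K}}
\newcommand\vep{\varepsilon}

\begin{document}

\title{Sharp Regularity of the Free Boundary in\\ the Inverse First-Passage Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $b$ be the barrier for which a one-dimensional diffusion has a prescribed survival probability $p$. Chen, Chadam and Saunders proved that $b$ is smooth when $p$ is smooth with negative slope, under global hypotheses and a condition at the initial time. We give local conditions on $p$, valid for every initial law, that are necessary and sufficient. The barrier is continuous if and only if the first-passage law satisfies a majorizing-measure condition. It is H\"older continuous of order $\frac12$ if and only if this law is doubling and has lower dimension greater than $\frac12$. For every $\alpha>\frac12$, integers included, it lies in the H\"older--Zygmund class of order $\alpha$ if and only if $p$ lies in the class of order $\alpha+\frac12$ and $\dot p<0$. For analytic coefficients the same equivalence holds in the analytic class. In particular, the boundary in Shiryaev's problem is real analytic.
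\end{abstract}

\section{Introduction}

\subsection{The Inverse Problem and its Known Regularity}
Consider the diffusion
\[ d\fX_t=\mu(\fX_t,t)\,dt+\sigma(\fX_t,t)\,d{\mathfrak B}_t , \]
where $\mu$, $\sigma$ and all their derivatives are bounded and $\inf\sigma>0$. The initial value $\fX_0$ is independent of the Brownian motion ${\mathfrak B}$, and its law is arbitrary. For an upper semi-continuous (usc) function $b:(0,\infty)\to[-\infty,\infty)$, put
\[ \tau:=\inf\{t>0\;|\;\fX_t<b(t)\}. \]
Let $P_0$ be the set of continuous, positive, non-increasing functions $p$ on $[0,\infty)$ with $p(0)=1$. The {\it inverse first-passage problem} asks, for a given $p\in P_0$, for a barrier $b$ such that $\PP(\tau>t)=p(t)$ for all $t$. The case of Brownian motion and $p(t)=e^{-\lambda t}$ was posed by Shiryaev.

The problem has exactly one usc solution \cite{CCCS1,CCCS2}. For Brownian motion, $b$ is continuous where $-\dot p$ has a positive lower bound \cite{CCCS2,EJ}. Under that hypothesis Ekstr\"om and Janson \cite[Section 8]{EJ} obtained a one-sided H\"older estimate of every order below $\frac12$. They asked whether an upper bound on $-\dot p$ gives the estimate in the other direction. Criteria for qualitative properties of the two-sided barrier are given in \cite{KlK}. Higher regularity is the subject of the following result of Chen, Chadam and Saunders.

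\begin{proposition}[{\cite[Theorem 1, parts 1 and 2]{CCS}}]\label{old}
Let $p\in P_0\cap C^1([0,\infty))$ with $\dot p<0$ on $[0,\infty)$. Suppose, for some $\delta>0$, that $\ddot p\in L^1((0,\delta))$, or else that the initial density $u_0$ vanishes on $(-\infty,0]$, is $C^1$ on $[0,\delta]$, and has $u_0'(0+)>0$. Then the solution is classical and $b\in C^{1/2}((0,\infty))$. If also $p\in C^{\alpha+1/2}$ on an open interval, with $\alpha>\frac12$ not an integer, then $b\in C^\alpha$ there.
\end{proposition}

{\bf Our aim is to replace these sufficient conditions by local conditions that are also necessary.}

\subsection{The Free Boundary Problem}
Write $a:=\sigma^2/2$, $Q_b:=\{(x,t)\;|\;t>0,\ x>b(t)\}$, and
\[ \cL\phi:=\phi_t-(a\phi_x)_x+\mu\phi_x,\qquad \cL_1\phi:=\phi_t-(a\phi)_{xx}+(\mu\phi)_x. \]
We work with the functions
\[ w(x,t):=\PP(\tau>t,\ \fX_t>x),\qquad V:=p-w=\PP(\tau>t,\ \fX_t\leqslant x),\qquad u:=V_x . \]
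The following facts are proved in \cite{CCCS1,CCCS2}; see \cite[Theorem 1]{CCCS2} and \cite[Proposition 2 and Lemma 2.1]{CCS}.

\begin{proposition}\label{known}
Let $b$ be the usc solution for $p\in P_0$. Then $b(t)=\limsup_{s\nearrow t}b(s)$ for all $t>0$. The function $w$ is continuous on $\R\times(0,\infty)$, and $Q_b=\{V>0\}$. In $Q_b$ the functions $w,u$ are smooth and satisfy $\cL w=0$ and $\cL_1u=0<u$.
\end{proposition}

We set $u=0$ outside $Q_b$. The solution is called {\it classical on $I$} if $b$ is continuous on $I$, $u$ is continuous on $\R\times I$, and
\begin{equation}\label{fbc}
\lim_{Q_b\ni(x,s)\to(b(t),t)}a(x,s)\,u_x(x,s)=-\dot p(t)\qquad\forall\,t\in I.
\end{equation}

\subsection{The Main Result: Necessary and Sufficient Conditions}
Function classes on an open interval $I$ are understood locally, and their members are finite. For $s=k+\theta$, with $k\geqslant0$ an integer and $0<\theta\leqslant1$, the H\"older--Zygmund class $\Lambda^s(I)$ consists of those $\phi\in C^k(I)$ for which, locally uniformly,
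\[ \phi^{(k)}(t+h)-2\phi^{(k)}(t)+\phi^{(k)}(t-h)=O(h^\theta). \]
Thus $\Lambda^s=C^s$ when $s$ is not an integer, while $C^s\subsetneq\Lambda^s$ when it is.

Let $\nu:=-dp$ be the law of $\tau$ on $(0,\infty)$. For $r^2<t$ define
\[ m(t,r):=\nu([t-r^2,t]),\qquad F(t,r):=\int_0^r\sqrt{\log\frac1{m(t,\rho)}}\;d\rho\ \in[0,\infty]. \]

\begin{theorem}[{\bf Sharp Regularity of the Free Boundary}]\label{main}
Let $b$ be the usc solution of the inverse problem for $p\in P_0$, and let $I\subset(0,\infty)$ be an open interval.
\begin{enumerate}
\item For $t>0$, $b(t)$ is finite if and only if $F(t,r)<\infty$ for small $r$. Moreover, $b\in C(I)$ if and only if $F(\cdot,r)\to0$ locally uniformly on $I$ as $r\searrow0$.

\item Let $0<\alpha<\frac12$. If $p\in C^{2\alpha}(I)$, and $\nu\geqslant c\,dt$ on each compact subinterval for some $c>0$, then $b\in C^\alpha(I)$. The exponent $\alpha$ cannot be increased.

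\item $b\in C^{1/2}(I)$ if and only if $p$ is strictly decreasing on $I$ and, for each compact interval $J\subset I$, there are $C$, $N$ and $\kappa>\frac12$ such that
\begin{equation}\label{D}
\frac1C\Big(\frac{|J_1|}{|J_2|}\Big)^N\leqslant\frac{\nu(J_1)}{\nu(J_2)}\leqslant C\Big(\frac{|J_1|}{|J_2|}\Big)^\kappa\quad\hbox{for all intervals }J_1\subset J_2\subset J.
\end{equation}

\item If $p\in C^1(I)$ and $\dot p<0$ on $I$, then the solution is classical on $I$, and $b(t)-b(s)=o(|t-s|^{1/2})$ locally uniformly.

\item For every $\alpha>\frac12$,
\[ b\in\Lambda^\alpha(I)\quad\Longleftrightarrow\quad p\in\Lambda^{\alpha+1/2}(I)\ \hbox{ and }\ \dot p<0\hbox{ on }I. \]

\item Suppose that each point of $I$ has a complex neighbourhood ${\mathcal N}$ such that $\mu,\sigma$ extend to bounded holomorphic functions on $\{|{\rm Im}\,x|<\eta\}\times{\mathcal N}$ for some $\eta>0$. Then $b$ is real analytic on $I$ if and only if $p$ is real analytic on $I$ and $\dot p<0$ there.
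\end{enumerate}
\end{theorem}

Parts 3--5 contain the conclusions of Proposition \ref{old} at positive times, with no hypothesis on $\fX_0$ or on $p$ outside $I$. Part 6 applies to Shiryaev's problem with $I=(0,\infty)$.

\begin{remark}{\sl
If $\nu$ has a measurable density lying between two positive constants, then (\ref{D}) holds with $N=\kappa=1$. This answers the question of Ekstr\"om and Janson for such densities, with the exponent $\frac12$ itself. Parts 1 and 3 also give exact thresholds at degenerate points. If $-\dot p$ is comparable to $|t-t_0|^\beta$ near $t_0$, then $b$ is $C^{1/2}$ near $t_0$ exactly when $\beta>-\frac12$. If $-\dot p$ is comparable to $\exp(-|t-t_0|^{-\beta})$, then $b$ is continuous for $0<\beta<1$, whereas $b(t_0)=-\infty$ for $\beta\geqslant1$.}
\end{remark}

\begin{remark}{\sl
Proposition \ref{old} cannot be extended to integer $\alpha$ in the classes $C^\alpha$. Let $\fX_0=0$, and let $b\in\Lambda^k\setminus C^k$ be continuous on $[0,\infty)$ with $b(0)<0$. Its survival probability $p$ belongs to $P_0$ by \cite[Theorem 1]{CCCS2}. Part 5 gives $p\in C^{k+1/2}$ and $\dot p<0$ on $(0,\infty)$. For $k=1$ one may take the nowhere differentiable function $b(t)=\sum_{n\geqslant1}2^{-n}\cos(2^nt)-2$.}
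\end{remark}

Several parts have antecedents outside the first-passage literature. The function $V$ solves a parabolic obstacle problem with right-hand side $\nu$. For right-hand sides that are at least Dini continuous, regular free boundary points are studied in \cite{BDM,CPS,LM}, and their higher regularity in \cite{Ku,TL}. Engelstein \cite{En} treats flat boundaries with H\"older Poisson kernel. The implication $\Leftarrow$ in part 5, for non-integer exponents, is close to these results. In the forward direction, barriers with H\"older exponent above $\frac12$ are known to have a first-passage density \cite{Lee}. The necessity of (\ref{D}) is a form of the boundary estimates for caloric measure in \cite{FSY,Ny}, and we prove it directly in the present setting. Finally, $F$ is a one-sided version of the majorizing-measure integral of Fernique and Talagrand \cite{Ta} for the Brownian metric $|t-s|^{1/2}$. To our knowledge parts 1, 2 and 6, the sufficiency of (\ref{D}), and the full equivalence in part 5 are new.

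The main tool is a lower bound for $u$ in terms of $V$ and $\nu$ alone, which requires no regularity of $b$. It comes from using $w$ as the space variable, as in the von Mises transformation of boundary layer theory. For higher regularity we use the Legendre transformation \cite{KN}, an integrated form of the hodograph transformation of \cite{CCS}. It makes $p$ and $b$ the Dirichlet and Neumann data of one solution of a parabolic equation.

Section 2 proves the basic estimates. Sections 3, 4 and 5 treat continuity, the exponent $\frac12$, and the condition (\ref{fbc}). Section 6 treats higher regularity and completes the proof of Theorem \ref{main}.

\section{Estimates for the Survival Distribution}

From now on $J$ is a compact subinterval of $I$. In proving an estimate on $J$ we use the hypotheses on a slightly larger interval. Positive constants $c,C$ may change from line to line. They do not depend on $t\in J$ or on the small scales $r,\rho,h$. We write $A\asymp B$ for $cB\leqslant A\leqslant CB$.

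\subsection{Standard Inequalities}
Let $G(x,t;y,s)$ be the transition density from $(y,s)$ to $(x,t)$. For $0<t-s\leqslant2$, Aronson's bounds \cite{Ar} state that
\begin{equation}\label{gauss}
\frac{c}{\sqrt{t-s}}\,e^{-C(x-y)^2/(t-s)}\leqslant G(x,t;y,s)\leqslant\frac{C}{\sqrt{t-s}}\,e^{-c(x-y)^2/(t-s)}.
\end{equation}
The Markov property, and the maximum principle for $\cL_1$, give respectively
\begin{equation}\label{sub}
u(x,t)\leqslant\int_\R G(x,t;y,s)\,u(y,s)\,dy,\qquad\int_\R G(x,t;y,s)\,dy\leqslant e^{C(t-s)}.
\end{equation}
By the exponential martingale inequality, for $0<r\leqslant1$ and $\ell\geqslant0$,
\begin{equation}\label{maxi}
\PP\Big(\min_{[s,s+2r^2]}\fX\leqslant y-\ell\;\Big|\;\fX_s=y\Big)\leqslant Ce^{-c\ell^2/r^2}.
\end{equation}
On the event $\{\tau>s,\ \fX_t<b(t)\}$ we have $\tau\in(s,t]$. So when $b(t)$ is finite, the lower bound in (\ref{gauss}) yields
\begin{equation}\label{kill}
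V(b(t)+\ell,s)\leqslant Ce^{C\ell^2/(t-s)}\,\nu([s,t])\qquad(\ell\geqslant0,\ 0<t-s\leqslant1).
\end{equation}
We also use the interior Harnack inequality \cite{AS} along chains of cylinders. In particular, suppose that $r\leqslant1$, $r^2/4\leqslant s'-s\leqslant r^2$, and $b\leqslant\xi$ on $[s-r^2/4,s']$. A chain of about $1+(y-y')^2/r^2$ cylinders then gives
\begin{equation}\label{har}
u(y,s)\leqslant Ce^{C(y-y')^2/r^2}\,u(y',s')\qquad\forall\,y,y'\geqslant\xi+r/2.
\end{equation}

\subsection{A Lower Bound for the Survival Density}

\begin{lemma}\label{lower}
Let $p$ be strictly decreasing on $I$. There are $\delta,\eta,C>0$ such that, whenever $t\in J$ and $0<v:=V(x,t)\leqslant\eta$,
\begin{equation}\label{mises}
\frac1{u(x,t)^2}\leqslant C\int_0^\delta\frac{dh}{\big(v+\nu([t-h,t])\big)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta:=\frac14\min_Jp$. Choose $\delta\leqslant1$ so that $[t-\delta,t]\subset I$ and $\nu([t-\delta,t])\leqslant\eta$ for all $t\in J$. Then $c_0:=\min_{t\in J}\nu([t-\delta,t])$ is positive.

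Put $q:=\sqrt a\,u$. A direct computation gives $\cL q=kq$ in $Q_b$, where
\[ k=(\log\sqrt a)_t+\sqrt a\,(\sqrt a)_{xx}-\sqrt a\,(\mu/\sqrt a)_x \]
is bounded. Fix $(x,t)$ as in the statement. The function $\tilde q(y,s):=e^{\|k\|_\infty(s-t+\delta)}q(y,s)$ satisfies $\cL\tilde q\geqslant0$ and $q\leqslant\tilde q\leqslant Cq$ for $s\in[t-\delta,t]$. Define
\begin{gather*}
w_0:=w(x,t),\qquad \ell(s):=\tfrac12\big(p(s)-w_0\big)=\tfrac12\big(v+\nu([s,t])\big),\\
\Omega:=\{(y,s)\;|\;t-\delta\leqslant s\leqslant t,\ |w(y,s)-w_0|\leqslant\ell(s)\}.
\end{gather*}
In $\Omega$ we have $V\geqslant\ell(s)\geqslant v/2$ and $w\geqslant2\eta$. The laws of $\fX_s$ are tight on bounded time intervals, so $\Omega$ is a compact subset of $Q_b$. On its bottom, $V\geqslant c_0/2$. The bottom therefore lies in a compact subset of $Q_b$ that does not depend on $(x,t)$, and $q>A_0$ there for a fixed $A_0>0$. Set
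\[ A(s):=\Big(A_0^{-2}+6\int_{t-\delta}^s\ell^{-2}\Big)^{-1/2},\qquad \psi:=A(s)\Big[1-\frac{(w-w_0)^2}{\ell(s)^2}\Big], \]
so that $A'=-3A^3/\ell^2$.

We claim that $\tilde q>\psi$ in $\Omega$. This holds on the bottom, and on the lateral boundary, where $\psi=0$. If the claim fails, there is a first time $s_1>t-\delta$ at which equality holds at some $(y_1,s_1)$, and $|w-w_0|<\ell(s_1)$ at that point. Let
\[ \bar\psi:=A(s)\phi,\qquad \phi:=1-(w-w_0)^2/\ell(s_1)^2 . \]
Since $\ell$ is non-increasing, $\bar\psi\leqslant\psi\leqslant\tilde q$ near $(y_1,s_1)$ for $s\leqslant s_1$, with equality at $(y_1,s_1)$. Hence $\cL\bar\psi\geqslant\cL\tilde q\geqslant0$ at this point. On the other hand, $\cL w=0$ and $aw_x^2=q^2$, while $q\leqslant A\phi$ and $0<\phi\leqslant1$ at $(y_1,s_1)$. So
\[ \cL\bar\psi=A'\phi+\frac{2Aq^2}{\ell^2}\leqslant\frac{A^3\phi}{\ell^2}(2\phi-3)<0, \]
a contradiction. Thus $\tilde q(x,t)>A(t)$. The integral in (\ref{mises}) is at least $\delta$, so it absorbs the term $A_0^{-2}$.
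\end{proof}

Regarding $u(\cdot,t)$ as a function of $v=V(\cdot,t)$, we have
\begin{equation}\label{dist}
x-b(t)=\int_0^{V(x,t)}\frac{dv}{u}.
\end{equation}
If $\nu\geqslant c\,dt$ locally, the integral in (\ref{mises}) is at most $C/v$. In that case
\begin{equation}\label{nondeg}
u\geqslant c\sqrt V\quad\hbox{and}\quad x-b(t)\leqslant C\sqrt V\qquad\hbox{when }t\in J,\ 0<V\leqslant\eta.
\end{equation}

\subsection{Upper Bounds}
The iteration below is of the kind used for quadratic growth in obstacle problems \cite{CPS}. Fix $t$ with $b(t)$ finite, and $r_0\in(0,1]$ with $2r_0^2<t$. For $r>0$, let $V^*(r)$ and $u^*(r)$ be the suprema of $V$ and $u$ over
\[ \{(y,s)\;|\;y\leqslant b(t)+r,\ \ t-r^2\leqslant s\leqslant t,\ \ s>0\}. \]
A {\it gauge} is a positive function $g$ on $(0,\infty)$ such that $g=1$ on $(r_0,\infty)$ and $g(2r)\leqslant C_1g(r)$ for all $r$. Given a gauge, put
\[ \Theta(r):=\sup_{j\geqslant0}\frac{V^*(2^jr)}{g(2^jr)}, \]
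which is finite because $V^*\leqslant1$. Let $K\geqslant2$ be a power of $2$, $r\leqslant r_0$, and $s\in[t-2r^2,t]$. For any fixed $c>0$, a dyadic decomposition gives
\begin{equation}\label{tail}
\int_{b(t)+Kr}^\infty e^{-c(y-b(t))^2/r^2}u(y,s)\,dy\leqslant\sum_{j\geqslant0}e^{-c4^jK^2}V^*(2^{j+1}Kr)\leqslant\vep_K\,\Theta(r)g(r).
\end{equation}
Here $\vep_K:=\sum_{j}e^{-c4^jK^2}C_1^{\,j+1+\log_2K}$ tends to $0$ as $K\to\infty$.

\begin{lemma}\label{growth}
Let $g$ be a gauge. Suppose that either
\begin{equation}\label{absorb}
V^*(r)\leqslant\big[C_2+\tfrac12\Theta(r)\big]\,g(r)\qquad\forall\,r\leqslant r_0,
\end{equation}
or $g=m(t,\cdot)$ on $(0,r_0]$. Then $V^*\leqslant Cg$. Moreover, for fixed $c>0$ and $M\geqslant0$, and all $r\leqslant r_0$ and $s\in[t-2r^2,t]$,
\begin{equation}\label{weighted}
\int_\R e^{-c[(y-b(t)-Mr)^+]^2/r^2}u(y,s)\,dy\leqslant Cg(r),\qquad u^*(r)\leqslant C\,\frac{g(r)}r .
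\end{equation}
The constants depend on $t$ and $g$ only through $C_1$ and $C_2$.
\end{lemma}

\begin{proof}
Let $g=m(t,\cdot)$ on $(0,r_0]$ and $s\in[t-r^2,t]$. Split the event $\{\tau>s,\ \fX_s\leqslant b(t)+r\}$ according to whether $\fX_{t-r^2}\leqslant b(t)+Kr$. By (\ref{kill}), (\ref{maxi}) and (\ref{tail}),
\[ V^*(r)\leqslant Ce^{CK^2}g(r)+C\vep_K\Theta(r)g(r). \]
So (\ref{absorb}) holds in this case too, once $K$ is large.

Since $\Theta(2^jr)\leqslant\Theta(r)$, (\ref{absorb}) gives $\Theta(r)\leqslant\max\{1,C_2+\frac12\Theta(r)\}$. Hence $\Theta\leqslant\max\{1,2C_2\}$. For the first bound in (\ref{weighted}), split the integral at $b(t)+Kr$ with $K\geqslant2M$ and use (\ref{tail}). The second bound follows from the first, (\ref{gauss}), and (\ref{sub}) started at time $t-2r^2$.
\end{proof}

\section{Continuity of the Free Boundary}

Let $B(t,r):=\max_{[t-r^2,t]}b$. Because $b$ is usc, the maximum is attained and $B(t,r)\searrow b(t)$ as $r\searrow0$. The next lemma sharpens the dyadic argument of \cite[Section 8]{EJ}.

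\begin{lemma}\label{drop}
Let $r\leqslant1$, $r^2<t$ and $m(t,r/2)>0$. Then $D:=B(t,r)-B(t,r/2)$ is finite. If $D>0$, there is $s\in[t-r^2,t]$ such that
\begin{equation}\label{drop1}
m(t,r/2)\leqslant Ce^{-cD^2/r^2}\int_\R e^{-c(y-b(s))^2/r^2}u(y,s)\,dy .
\end{equation}
Furthermore, if $F(t,r)<\infty$, then $b(t)$ is finite and
\begin{equation}\label{drop2}
B(t,r)-b(t)\leqslant C\,[\,r+F(t,r)\,].
\end{equation}
\end{lemma}

\begin{proof}
The event $E:=\{t-r^2/4<\tau<t\}$ has probability $m(t,r/2)>0$, so $B(t,r/2)$ is finite. If $D>0$, choose $s\in[t-r^2,t-r^2/4)$ with $b(s)=B(t,r)$. On $E$ the path survives to time $s$, and then goes below $B(t,r/2)=b(s)-D$ before time $t$. For $y\geqslant b(s)$ we have $(y-b(s)+D)^2\geqslant(y-b(s))^2+D^2$, so (\ref{maxi}) gives (\ref{drop1}).

The integral in (\ref{drop1}) is at most $1$, and $m(t,\cdot)$ is non-decreasing. Therefore
\[ D\leqslant Cr+Cr\sqrt{\log\frac1{m(t,r/2)}}\leqslant Cr+C\int_{r/4}^{r/2}\sqrt{\log\frac1{m(t,\rho)}}\,d\rho . \]
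Summing over the scales $2^{-k}r$ gives (\ref{drop2}).
\end{proof}

\begin{proposition}\label{pcont}
Part 1 of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
{\it Sufficiency.} Finiteness is contained in Lemma \ref{drop}. Suppose that $F(\cdot,r)\to0$ locally uniformly. By (\ref{drop2}) there is a modulus of continuity $\omega$ such that $b(s)\leqslant b(t)+\omega(t-s)$ for nearby $s<t$ in $J$. Together with upper semi-continuity, this makes $b$ right-continuous. It also gives $\limsup_{s\nearrow t}b(s)\leqslant\liminf_{s\nearrow t}b(s)$. So the left limit exists, and by Proposition \ref{known} it equals $b(t)$.

{\it Necessity.} Let $b(t)$ be finite, and fix $r_0\leqslant1$ with $r_0^2<t$. Put
\[ r_k:=2^{-k}r_0,\qquad B_k:=B(t,r_k),\qquad D_k:=B_k-B_{k+1}, \]
and, for $k\geqslant1$,
\[ y_k:=B_{k-1}+r_k,\qquad s_k:=t-r_k^2,\qquad s_k':=t-r_k^2/2 . \]
Apply (\ref{har}) with $r=r_k$, first with $\xi=B_{k-1}$ and then with $\xi=B_k$. This gives
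\begin{align*}
u(y,s_k')&\geqslant c\,u(y_k,s_k)\qquad\forall\,y\in[y_k,y_k+r_k],\\
u(y_{k+1},s_{k+1})&\geqslant c\,e^{-CD_{k-1}^2/r_k^2}\,u(y_k,s_k').
\end{align*}
In particular, $V(y_k+r_k,s_k')\geqslant cr_ku(y_k,s_k)$. Choose $s^*\in[s_{k+1},t]$ with $b(s^*)=B_{k+1}$. Then $s^*-s_k'\geqslant r_k^2/4$ and $y_k+r_k-b(s^*)=D_{k-1}+D_k+2r_k$. By (\ref{kill}),
\[ m(t,r_k)\geqslant\nu([s_k',s^*])\geqslant c\,e^{-C(D_{k-1}+D_k)^2/r_k^2}\,r_k\,u(y_k,s_k). \]
With $A:=|\log(r_0u(y_1,s_1))|^{1/2}$, these inequalities combine to
\[ \log\frac1{m(t,r_k)}\leqslant A^2+C\sum_{j=0}^k\Big(1+\frac{D_j^2}{r_j^2}\Big). \]
Take square roots term by term, and use $\sum_{j\geqslant i}D_j=B_i-b(t)$. We obtain
\begin{align*}
F(t,r_n)&\leqslant\sum_{k>n}r_k\sqrt{\log\frac1{m(t,r_k)}}\leqslant C2^{-n}(A+\sqrt{n+1})+C\sum_{j\geqslant0}2^{-(n-j)^+}D_j\\
&\leqslant C2^{-n/2}\big(1+A+B_0-b(t)\big)+C\big(B_{\lfloor n/2\rfloor}-b(t)\big)<\infty .
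\end{align*}
If $b\in C(I)$, take one small $r_0$ for all $t\in J$. Then $(y_1,s_1)$ stays in a compact subset of $Q_b$, so $A$ is bounded. The last line tends to $0$ uniformly on $J$.
\end{proof}

\begin{proposition}\label{psub}
Part 2 of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $s<t$ lie in $J$, with $h:=t-s$ small. Since $m(t,r)\geqslant cr^2$, the barrier is continuous, and (\ref{drop2}) gives $b(s)-b(t)\leqslant C\sqrt{h\log(1/h)}$. If $b(t)>b(s)$, then (\ref{nondeg}) and (\ref{kill}) give
\[ b(t)-b(s)\leqslant C\,V(b(t),s)^{1/2}\leqslant C\,\nu([s,t])^{1/2}\leqslant Ch^\alpha . \]

For optimality, take $p(t)=e^{-t}$ for $t\leqslant1$ and $p(t)=\exp(-1-(t-1)^{2\alpha})$ for $t>1$. This $p$ satisfies the hypotheses on $(0,\infty)$, and $m(1,r)\asymp r^2$ defines a gauge at $t=1$. Put $r:=\max_{[1,1+h]}b-b(1)+\sqrt h$. For small $h$, (\ref{maxi}) and (\ref{weighted}) give
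\[ ch^{2\alpha}\leqslant\nu([1,1+h])\leqslant\PP\Big(\tau>1,\ \min_{[1,1+r^2]}\fX\leqslant b(1)+r\Big)\leqslant Cr^2 . \]
Hence $\max_{[1,1+h]}b-b(1)\geqslant ch^\alpha$ for small $h$.
\end{proof}

\section{The Critical Exponent $\frac12$}

\subsection{Sufficiency}

\begin{proposition}\label{psuff}
If $p$ is strictly decreasing on $I$ and {\rm(\ref{D})} holds locally, then $b\in C^{1/2}(I)$.
\end{proposition}

\begin{proof}
By (\ref{D}), $m(t,r)\geqslant cr^{2N}$, so $b$ is continuous by Proposition \ref{pcont}. Also $m(t,\cdot)$ defines a gauge, with $C_1$ locally uniform in $t$.

{\it Downward increments.} Apply Lemma \ref{growth} at the time $s$ that appears in (\ref{drop1}). The integral there is at most $Cm(s,r)\leqslant C\nu([t-2r^2,t])\leqslant Cm(t,r/2)$. Hence $B(t,r)-B(t,r/2)\leqslant Cr$. Summing over dyadic scales gives $b(t-r^2)-b(t)\leqslant Cr$.

{\it Upward increments.} For small $v>0$, define $H(v)$ by $\nu([t-H(v),t])=v$. The upper bound in (\ref{D}) gives
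\begin{equation}\label{rev}
\nu([t-h,t])\geqslant cv\,\big(h/H(v)\big)^\kappa\qquad\hbox{for }H(v)\leqslant h\leqslant\delta .
\end{equation}
Because $2\kappa>1$, the integral in (\ref{mises}) is at most $CH(v)/v^2$. Thus $1/u\leqslant C\sqrt{H(v)}/v$. The lower bound in (\ref{D}) gives $H(v')\leqslant CH(v)(v'/v)^{1/N}$ for $v'\leqslant v$. So (\ref{dist}) yields
\[ x-b(t)\leqslant C\sqrt{H(V(x,t))}\qquad\hbox{when }V(x,t)>0\hbox{ is small}. \]
Suppose that $x:=b(t+h)>b(t)$, with $h$ small, and put $v:=V(x,t)$. By (\ref{kill}) and (\ref{D}),
\[ v\leqslant C\nu([t,t+h])\leqslant C\nu([t-h,t]). \]
If $h\leqslant H(v)$, the right side is at most $Cv(h/H(v))^\kappa$ by (\ref{D}). In either case $H(v)\leqslant Ch$, and therefore $b(t+h)-b(t)\leqslant C\sqrt h$.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{pnec}
If $b\in C^{1/2}(I)$, then $p$ is strictly decreasing on $I$, {\rm(\ref{D})} holds locally, and $u$ is continuous on $\R\times I$.
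\end{proposition}

\begin{proof}
Let $M\geqslant2$ be a power of $2$ such that $|b(s)-b(s')|\leqslant M|s-s'|^{1/2}$ near $J$. For $t\in J$ and $r\leqslant r_0$, with $r_0$ small, put
\[ g(r):=r\,u\big(b(t)+Mr,\ t-r^2/4\big). \]
For fixed $\eta,K>0$, a Harnack chain gives
\begin{equation}\label{chain}
r\,u(y,s)\leqslant C_{\eta,K}\,g(r)\quad\hbox{if \ }r^2/2\leqslant t-s\leqslant2r^2,\ \ b(s)+\eta r\leqslant y\leqslant b(t)+Kr .
\end{equation}
The chain first moves right by $4Mr$ in a time that is a small multiple of $r^2$. It stays there until time $t-r^2/3$, and then goes straight to $(b(t)+Mr,t-r^2/4)$. Throughout, it keeps a distance at least $c_\eta r$ from the barrier. In particular, $g(2r)\leqslant Cg(r)$ for $r\leqslant r_0/2$. By compactness, $g\geqslant c$ on $[r_0/2,r_0]$. So $g$, extended by $1$, is a gauge uniformly in $t\in J$.

{\it Step 1: proof of {\rm(\ref{absorb})}.} Let $s\in[t-r^2,t]$ and $s_i:=t-2r^2+ir^2/n$ for $0\leqslant i\leqslant n$. On the event $\{\tau>s,\ \fX_s\leqslant b(t)+r\}$, one of the following occurs:
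\begin{enumerate}
\item[(a)] $\fX_{s_i}\leqslant b(s_i)+r/\sqrt n$ for all $i<n$;
\item[(b)] $b(s_i)+r/\sqrt n<\fX_{s_i}\leqslant b(t)+Kr$ for some $i<n$;
\item[(c)] $\fX_{s_i}>b(t)+Kr$ for some $i<n$.
\end{enumerate}
By (\ref{gauss}), a path with $\fX_{s_i}\leqslant b(s_i)+r/\sqrt n$ lies below $b(s_{i+1})$ at time $s_{i+1}$ with probability at least $c_1>0$, where $c_1$ does not depend on $n$. Also $b(s_0)+r\leqslant b(t)+4Mr$. So (a) contributes at most $(1-c_1)^nV^*(4Mr)$. We estimate (b) by (\ref{chain}), and (c) by (\ref{maxi}) and (\ref{tail}). Altogether,
\[ V^*(r)\leqslant C\big[(1-c_1)^n+n\vep_K\big]\Theta(r)g(r)+C_{n,K}\,g(r). \]
Choosing first $n$ and then $K$ large gives (\ref{absorb}). Hence Lemma \ref{growth} applies.

{\it Step 2: doubling.} A path with $\tau\in(t-r^2,t+r^2)$ goes below $b(t)+Mr$ in that interval. By (\ref{maxi}) and (\ref{weighted}), this has probability at most $Cg(r)$. Conversely, Harnack's inequality gives $u(y,t-r^2/16)\geqslant cg(r)/r$ for $Mr\leqslant y-b(t)\leqslant2Mr$. Thus $g(r)\leqslant CV(b(t)+2Mr,t-r^2/16)$, and (\ref{kill}) shows that
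\begin{equation}\label{doub}
\nu([t-r^2,t+r^2])\leqslant Cg(r)\leqslant Cm(t,r/4).
\end{equation}
It follows that $m(t,r)\asymp g(r)>0$, and that $m(t,r)\leqslant C(r/\rho)^{2N}m(t,\rho)$ for some $N$ and all $\rho\leqslant r\leqslant r_0$.

{\it Step 3: decay.} Let $x\leqslant b(t)+r$, $s\in[t-r^2,t]$ and $s_0:=t-2r^2$. We have $u(y,s_0)=0$ for $y\leqslant b(s_0)$, and (\ref{gauss}) gives $\int_{-\infty}^{b(s_0)}G(x,s;y,s_0)\,dy\geqslant c_2>0$. Split the first integral in (\ref{sub}) at $b(t)+Kr$, where $K\geqslant M$, and use (\ref{tail}). This gives
\[ u^*(r)\leqslant(e^{Cr^2}-c_2)\,u^*(Kr)+C\vep_K\,g(r)/r . \]
Now $g(r)/r\leqslant u^*(Mr)\leqslant u^*(Kr)$. So for $K$ large and then $r$ small, $u^*(r)\leqslant(1-c_2/2)u^*(Kr)$. By iteration there is $\vep>0$ such that $u^*(\rho)\leqslant C(\rho/r)^\vep u^*(r)$ for $\rho\leqslant r\leqslant r_0$. In particular, $u$ vanishes continuously on the barrier. Using (\ref{weighted}), for $\rho\leqslant r\leqslant r_0/M$ we get
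\[ \frac{m(t,\rho)}\rho\leqslant Cu^*(M\rho)\leqslant C\Big(\frac\rho r\Big)^\vep u^*(Mr)\leqslant C\Big(\frac\rho r\Big)^\vep\frac{m(t,r)}r . \]

Finally, let $J_1\subset J_2\subset J$ have lengths $\rho^2\leqslant r^2$ and right endpoints $t_1,t_2$. Then $\nu(J_1)=m(t_1,\rho)$. For small $r$, (\ref{doub}) gives
\[ \nu(J_2)\leqslant Cm(t_1,r)\leqslant Cm(t_2,2r)\leqslant C\nu(J_2). \]
Steps 2 and 3 now give (\ref{D}) with $\kappa=(1+\vep)/2$. When $r$ is bounded below we have $\nu(J_2)\asymp1$, and only the constant changes.
\end{proof}

\section{The Free Boundary Condition}

\begin{proposition}\label{pclass}
Part 4 of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Condition (\ref{D}) holds with $N=\kappa=1$. By Propositions \ref{psuff} and \ref{pnec}, $b\in C^{1/2}(I)$ and $u$ is continuous. By (\ref{nondeg}), and (\ref{weighted}) with $g=m(t,\cdot)$,
\begin{equation}\label{linear}
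u(x,t)\asymp x-b(t)\qquad\hbox{for }t\in J\hbox{ and small }x-b(t)>0.
\end{equation}
Let $t_n\to t_0\in I$ and $r_n\searrow0$. Put $a_0:=a(b(t_0),t_0)$, $f_0:=-\dot p(t_0)$, and
\[ \beta_n(s):=\frac{b(t_n+r_n^2s)-b(t_n)}{r_n},\qquad W_n(y,s):=\frac{V(b(t_n)+r_ny,\ t_n+r_n^2s)}{r_n^2}. \]
The difference $W_n-r_n^{-2}[p(t_n+r_n^2s)-p(t_n)]$ solves the rescaled equation $\cL\phi=0$ for $y>\beta_n(s)$, and the subtracted term tends to $-f_0s$. By (\ref{linear}) and interior estimates, a subsequence of $(\beta_n,W_n)$ converges locally uniformly, together with the $y$-derivatives of $W_n$ away from the boundary. For a suitable $M$, the limit lies in the class $\cK$ of pairs $(\beta,W)$ such that
\begin{gather*}
\beta(0)=0,\qquad|\beta(s)-\beta(s')|\leqslant M|s-s'|^{1/2}\quad\forall\,s,s'\in\R,\qquad W(\beta(s),s)=0,\\
W_s-a_0W_{yy}=-f_0,\qquad M^{-1}\leqslant\frac{W_y}{y-\beta(s)}\leqslant M\qquad\hbox{in }\{y>\beta(s)\}.
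\end{gather*}

We show that $\cK$ has only one element. It is compact for the convergence just described, and invariant under parabolic rescaling about boundary points. Consider $E:=a_0W_y^2/(2W)$, which is unchanged by such rescalings and lies between two positive constants. Its infimum $\ell$, over all members of $\cK$ and all points, is attained by some member at $(1,0)$. For this member, $P:=\sqrt{a_0}\,W_y-\sqrt{2\ell W}$ has an interior minimum at $(1,0)$. At that point
\[ 0\geqslant P_s-a_0P_{yy}=\sqrt{\frac{\ell}{2W}}\,(f_0-E)=\sqrt{\frac{\ell}{2W}}\,(f_0-\ell). \]
So $\inf E\geqslant f_0$. The same argument at the supremum gives $\sup E\leqslant f_0$. Thus $E\equiv f_0$, that is, $W=f_0(y-\beta(s))^2/(2a_0)$. The equation then forces $W_s=0$, so $\beta\equiv0$.

Since the sequences were arbitrary, $\beta_n(1)\to0$ gives $b(t+h)-b(t)=o(\sqrt h)$ locally uniformly. If $Q_b\ni(x_n,t_n)\to(b(t_0),t_0)$, take $r_n:=x_n-b(t_n)$. Then $u_x(x_n,t_n)=\partial_{yy}W_n(1,0)\to f_0/a_0$, which is (\ref{fbc}).
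\end{proof}

\section{Higher Regularity and Proof of the Main Result}

We write $H^\gamma$ and $H^{2+\gamma}$, $0<\gamma<1$, for the parabolic H\"older spaces $H^{\gamma,\gamma/2}$ and $H^{2+\gamma,1+\gamma/2}$ of \cite{LSU}. The equation for $u$ is written as
\[ u_t=au_{xx}+a_1u_x+a_2u,\qquad a_1:=2a_x-\mu,\quad a_2:=a_{xx}-\mu_x . \]

\subsection{A First H\"older Estimate}

\begin{lemma}\label{start}
Suppose, for some $\vep\in(0,\frac12)$, that either {\rm(i)} $b\in C^{1/2+\vep}(I)$, or {\rm(ii)} $p\in C^{1+\vep}(I)$ and $\dot p<0$. Then there are $\delta,\gamma>0$ such that, on $\Sigma:=\{t\in J,\ 0<x-b(t)<\delta\}$, the function $u_x$ belongs to $H^\gamma$ and has a positive lower bound.
\end{lemma}

\begin{proof}
(i) We use a classical fact about linear uniformly parabolic equations with smooth coefficients. Suppose that a positive solution is defined to the right of a $C^{1/2+\vep}$ curve and vanishes continuously on it. Then its space derivative is locally H\"older continuous up to the curve \cite[Chapters IV and V]{Li}, and is positive on the curve \cite{KK}. This applies to $u$ by Proposition \ref{pnec}.

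(ii) By Proposition \ref{pclass}, $u_x$ is continuous up to the barrier, with boundary values $\varphi(t):=-\dot p(t)/a(b(t),t)>0$. We have $\varphi\in C^{\gamma/2}$ for $\gamma:=2\vep$. Choose $\delta$ so small that $u_x\asymp1$ in $\Sigma$, and put
\[ \cM:=\partial_t-a\partial_{xx}-(a_x+a_1)\partial_x . \]
Both $\cM u$ and $\cM u_x$ are bounded in $\Sigma$. After decreasing $\delta$, for $t\leqslant t_0$ we have
\begin{gather*}
\cM(u^\gamma)=\gamma u^{\gamma-1}\cM u+\gamma(1-\gamma)au^{\gamma-2}u_x^2\geqslant cu^{\gamma-2},\\
\cM\big((u^2+t_0-t)^{\gamma/2}\big)\geqslant-Cu^{\gamma-2}.
\end{gather*}
So $\psi:=Ku^\gamma+(u^2+t_0-t)^{\gamma/2}$ satisfies $\cM\psi\geqslant1$ for large $K$. On the parabolic boundary of the strip $\{0<x-b(t)<\delta,\ t_0-\delta<t\leqslant t_0\}$ we have $|u_x-\varphi(t_0)|\leqslant C\psi$. By the maximum principle, throughout the strip,
\[ |u_x(x,t)-\varphi(t_0)|\leqslant C\psi\leqslant C\big(x-b(t)+\sqrt{t_0-t}\,\big)^\gamma . \]
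This controls the increments of $u_x$ between points whose parabolic distance is at least a small multiple of their distance to the barrier. For closer points, apply the interior estimate to $u_x-\varphi(t_0)$ on a backward cylinder of radius comparable to $x-b(t_0)$.
\end{proof}

\subsection{The Legendre Transformation}
Under the hypotheses of Lemma \ref{start}, let $x=X(z,t)$ be the inverse of $z=u(x,t)$ on a rectangle $R=[0,z_0]\times J$. Define
\[ Z(z,t):=w(X(z,t),t)+zX(z,t). \]
Since $w_x=-u$, we have $Z_z=X$, $Z_{zz}=1/u_x$ and $Z_t=w_t$. The equation $\cL w=0$ becomes
\begin{equation}\label{leg}
\left\{\begin{array}{l}\displaystyle
Z_t=\Phi(z,t,Z_z,Z_{zz}):=-\frac{a(Z_z,t)}{Z_{zz}}+z\,(\mu-a_x)(Z_z,t),\medskip\\
Z(0,t)=p(t),\qquad Z_z(0,t)=b(t).
\end{array}\right.
\end{equation}
It is uniformly parabolic because $Z_{zz}\asymp1$, and $Z$ is smooth for $z>0$. As $Z_t$ and $Z_{zz}$ are bounded, $X=Z_z$ is Lipschitz in $z$ and $\frac12$-H\"older in $t$. Lemma \ref{start} then gives $Z_{zz},Z_t\in H^\gamma(R)$, so $Z\in H^{2+\gamma}(R)$. In particular, in case (i) of that lemma,
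\begin{equation}\label{slope}
p\in C^1(I),\qquad\dot p(t)=-a(b(t),t)\,u_x(b(t)+,t)<0.
\end{equation}

\subsection{The H\"older--Zygmund Scale}
Let $\Delta_h\phi(t):=\phi(t+h)-\phi(t)$. We use two standard facts.

The first is the local boundary Schauder estimate \cite[Theorem IV.10.1]{LSU}. Suppose that $Y\in H^{2+\gamma}(R)$ solves $Y_t=A_1Y_{zz}+A_2Y_z+S$, where $A_1\geqslant c$ and $A_1,A_2$ are bounded in $H^\gamma(R)$. Let $R'=[0,z_0']\times J'$, with $z_0'<z_0$ and $J'$ in the interior of $J$. Then
\begin{multline}\label{schauder}
\|Y\|_{H^{2+\gamma}(R')}\leqslant C\Big(\|S\|_{H^\gamma(R)}+\|Y\|_{L^\infty(R)}\\
+\min\big\{\|Y(0,\cdot)\|_{C^{1+\gamma/2}(J)},\ \|Y_z(0,\cdot)\|_{C^{(1+\gamma)/2}(J)}\big\}\Big).
\end{multline}

The second is that, for non-integer $s>0$, $0<\theta<1$ and $\phi\in C^s(I)$,
\begin{equation}\label{zyg}
\phi\in\Lambda^{s+\theta}(I)\quad\Longleftrightarrow\quad\|\Delta_h\phi\|_{C^s(J)}=O(h^\theta)\ \hbox{ for every }J.
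\end{equation}
To see this, multiply by a cutoff and use the equivalent norm $\sup_j2^{js}\|\phi_j\|_\infty$ on $\Lambda^s$, where $\phi_j$ are the Littlewood--Paley pieces \cite{Tr}. One has $\|\Delta_h\phi_j\|_\infty\leqslant C\min\{1,2^jh\}\|\phi_j\|_\infty$ for all $h$. Conversely, $\|\phi_j\|_\infty\leqslant C\|\Delta_h\phi_j\|_\infty$ for $h=2^{-j}$ and $j\geqslant1$.

\begin{proposition}\label{pzyg}
Part 5 of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Assume either side of the equivalence. Then Lemma \ref{start} applies, and $\dot p<0$ by hypothesis or by (\ref{slope}). Decreasing $\gamma$ if necessary, write
\[ \alpha=\tfrac{1+\gamma}2+n+\theta,\qquad n\geqslant0\hbox{ an integer},\quad0<\theta<1 . \]
Let $Z^k:=\partial_t^kZ$. Suppose, for some $k\leqslant n$, that $Z^0,\dots,Z^k\in H^{2+\gamma}(R)$. We know this for $k=0$. The rectangle $R$ is shrunk slightly at each step.

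We claim that $Y:=\Delta_hZ^k$ solves an equation of the type in (\ref{schauder}), with coefficients bounded uniformly in $h$ and with $\|S\|_{H^\gamma}\leqslant Ch$. For $k=0$, this follows from the integral mean value formula applied to $\Phi$. For $k\geqslant1$, differentiation of (\ref{leg}) gives
\[ Z^k_t=A_1Z^k_{zz}+A_2Z^k_z+S_k . \]
Here $A_1=a/Z_{zz}^2$, and $A_1,A_2,S_k$ are smooth functions of $z$, $t$ and the $Z_z^j,Z_{zz}^j$ with $j<k$. Their time derivatives therefore lie in $H^\gamma$, and the claim follows on applying $\Delta_h$.

Also $\|Y\|_{L^\infty}\leqslant Ch$, since $Z^k_t$ is bounded. Hence (\ref{schauder}) gives
\begin{equation}\label{boot}
\|\Delta_hZ^k\|_{H^{2+\gamma}(R')}\leqslant Ch+C\min\big\{\|\Delta_hp^{(k)}\|_{C^{1+\gamma/2}},\ \|\Delta_hb^{(k)}\|_{C^{(1+\gamma)/2}}\big\}.
\end{equation}
If $k<n$, the minimum is $O(h)$ under either hypothesis. Dividing by $h$ and letting $h\to0$ gives $Z^{k+1}\in H^{2+\gamma}(R')$, so the induction continues up to $k=n$.

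For $k=n$, the minimum is $O(h^\theta)$ by (\ref{zyg}). The left side of (\ref{boot}) controls {\it both} norms in the minimum, taken over $J'$. By (\ref{zyg}) again, $p^{(n)}\in\Lambda^{1+\gamma/2+\theta}$ and $b^{(n)}\in\Lambda^{(1+\gamma)/2+\theta}$. That is, $p\in\Lambda^{\alpha+1/2}(I)$ and $b\in\Lambda^\alpha(I)$.
\end{proof}

\subsection{Analyticity}
Local solutions of the heat equation need not be analytic in time, so we now work on the whole half-line. The method is the parameter trick of Angenent \cite{An}, with the localization in time of \cite{EPS}.

\begin{proposition}\label{pana}
Part 6 of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Under either hypothesis, Proposition \ref{pzyg} gives $b,p\in C^\infty(I)$ and $\dot p<0$. The function $U(y,t):=u(b(t)+y,t)$ satisfies
\[ \cM U:=U_t-\dot b\,U_y-aU_{yy}-a_1U_y-a_2U=0,\qquad U(0,t)=0,\qquad aU_y(0,t)=-\dot p(t), \]
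with coefficients evaluated at $(b(t)+y,t)$. It is bounded by (\ref{gauss}) and (\ref{sub}). By Schauder estimates, all its derivatives are bounded on $[0,\infty)\times J$.

Fix $t_1\in I$ and a short interval $J=[t_0,t_1]\subset I$. Take a smooth $\zeta$ that vanishes near $t_0$ and has $\zeta(t_1)=1$, and put $T_\lambda(t):=t+\lambda\zeta(t)$. For small real $\lambda$, the pair $W(y,t)=U(y,T_\lambda(t))$, $\xi=b\circ T_\lambda$ solves
\begin{align}
W_t-\dot\xi W_y-(1+\lambda\dot\zeta)\,[aW_{yy}+a_1W_y+a_2W]&=0\quad\hbox{on }[0,\infty)\times J,\label{an1}\\
aW_y+\dot p\circ T_\lambda&=0\quad\hbox{on }\{0\}\times J,\label{an2}
\end{align}
where the coefficients are now evaluated at $(\xi(t)+y,T_\lambda(t))$.

Fix $\gamma\in(0,1)$. A subscript $0$ on a H\"older space will mean that its functions vanish at $t_0$, as do their time derivatives when the space includes them. Write $W=U+\phi$ and $\xi=b+\beta$, with
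\[ \phi\in{\mathcal X}:=\{\phi\in H_0^{2+\gamma}([0,\infty)\times J)\;|\;\phi(0,\cdot)=0\},\qquad\beta\in C_0^{1+\gamma/2}(J). \]
The pair above gives a curve $\lambda\mapsto(\phi_\lambda,\beta_\lambda)$ in these spaces. It is continuous and passes through $0$.

Suppose first that $p$ is analytic. The left sides of (\ref{an1}) and (\ref{an2}) define a map of $(\phi,\beta,\lambda)$ into $H_0^\gamma\times C_0^{(1+\gamma)/2}$. This map is analytic near $0$. Indeed, by Cauchy's estimates, the Taylor series of the coefficients in $(\beta,\lambda\zeta)$ converge in the Banach algebras $H^\gamma$ and $C^{(1+\gamma)/2}$. Its derivative in $(\phi,\beta)$ at $0$ is
\[ (\phi,\beta)\mapsto\Big(\cM\phi-\dot\beta U_y-\beta\big[a_xU_{yy}+(a_1)_xU_y+(a_2)_xU\big],\ \ (a\phi_y+a_x\beta U_y)\big|_{y=0}\Big). \]
The expression in square brackets equals $\cM U_y$. Put $\psi:=\phi-\beta U_y$. Since $U_y(0,\cdot)>0$, we recover $\beta=-\psi(0,\cdot)/U_y(0,\cdot)$, and $(\phi,\beta)\mapsto\psi$ is an isomorphism onto $H_0^{2+\gamma}$. In terms of $\psi$ the derivative is
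\[ \psi\mapsto\Big(\cM\psi,\ \ \Big(a\psi_y-\frac{aU_{yy}+a_xU_y}{U_y}\,\psi\Big)\Big|_{y=0}\Big). \]
This is a Robin problem with smooth bounded coefficients. It is an isomorphism of $H_0^{2+\gamma}$ onto $H_0^\gamma\times C_0^{(1+\gamma)/2}$ by \cite[Theorem IV.5.3]{LSU}. By the analytic implicit function theorem, the solutions near $0$ form a single analytic curve, which must be $(\phi_\lambda,\beta_\lambda)$. Hence $b(t_1+\lambda)=b(t_1)+\beta_\lambda(t_1)$ is analytic in $\lambda$.

Suppose next that $b$ is analytic. Then $\beta_\lambda$ is analytic in $\lambda$. Insert it in (\ref{an1}) and omit (\ref{an2}). The derivative in $\phi$ is $\cM:{\mathcal X}\to H_0^\gamma$, an isomorphism by \cite[Theorem IV.5.2]{LSU}. So $\phi_\lambda$ is analytic in $\lambda$, and (\ref{an2}) at $t=t_1$ shows that $\dot p(t_1+\lambda)$ is analytic.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
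Parts 1 and 2 are Propositions \ref{pcont} and \ref{psub}. Part 3 follows from Propositions \ref{psuff} and \ref{pnec}. Parts 4, 5 and 6 are Propositions \ref{pclass}, \ref{pzyg} and \ref{pana}. \qed

\section{Conclusion}
At positive times, the first-passage law on an interval determines whether the barrier is continuous there, whether it has H\"older--Zygmund regularity of any given order $\alpha\geqslant\frac12$, and, for analytic coefficients, whether it is analytic. The initial law plays no role. Two matters are not settled here. For $0<\alpha<\frac12$ we have a sufficient condition with the optimal exponent, but no characterization. We also add nothing at $t=0$, where \cite[Theorem 1, part 3]{CCS} gives regularity under compatibility conditions.

\end{document}
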